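\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal scalar-tensor theory for the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Weyl-invariant, generally covariant action for unimodular gravity, without Lagrange multipliers, in which two scalars replace the four-component vector of earlier formulations. Fixing the Weyl gauge leaves a metric and a single scalar. The field equations are equivalent to the Einstein equations with an arbitrary cosmological constant if space is closed, if a fall-off condition holds, or if the scalars are generic at one point. We then prove that this field content is minimal. If the equations of a local generally covariant metric theory imply the trace-free Einstein equations by differentiation and linear combination, the cosmological constant can be a constant of integration only if there are at least eleven gravitational field components, or twelve in the presence of Weyl invariance. Our actions attain both bounds.
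\end{abstract}

\section{Introduction}

In general relativity (GR) the cosmological constant is a parameter of the action, and its small observed value has no accepted explanation \cite{Weinberg}. \emph{Unimodular gravity} changes the status of this number. Only the trace-free Einstein equations are imposed, and $\Lambda$ returns as a constant of integration that differs from one solution to another; see \cite{Review} for a review. The simplest actions for these equations contain a fixed volume element, and general covariance is restored by adding fields. Henneaux and Teitelboim (HT) \cite{HT} add a vector and a Lagrange multiplier, Kucha\v{r} \cite{Kuchar} adds four scalars, and Montesinos and Gonzalez \cite{MG} use $BF$ variables or a second metric.

Another route is the \emph{mimetic} construction of Chamseddine and Mukhanov \cite{CM}, where the physical metric is composed of an auxiliary metric $h_{\mu\nu}$ and other fields. Jirou\v{s}ek and Vikman \cite{JV} studied the substitution
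\begin{equation}
g_{\mu\nu}=h_{\mu\nu}\left(\nabla^{h}_{\alpha}V^{\alpha}\right)^{1/2},\label{JV}
\end{equation}
which had also been suggested by Kimpton and Padilla \cite{KP}. They showed that it turns the Einstein--Hilbert action into a formulation of unimodular gravity that is i) Weyl invariant, ii) generally covariant and iii) free of Lagrange multipliers. With Hammer they later obtained the same properties using a Chern--Simons current in place of $V^{\alpha}$ \cite{HJV}. These theories have at least fourteen field components, or thirteen once the Weyl gauge is fixed. We know of no generally covariant formulation with fewer.

It is natural to ask how many components are really needed. Replacing the HT vector by a gradient does not work, since $\Lambda$ then obeys a wave equation and the model has a ghost \cite{Nojiri,Shlaer}. In the opposite direction, von Blanckenburg, Giulini and Schwartz \cite{BGS} proved that the trace-free Einstein tensor is not the variation of a local action for the metric. That result does not cover composite metrics, extra fields, or equations that merely imply the trace-free ones.

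Here we answer the question. We obtain properties i)--iii) with twelve components, and ii)--iii) with eleven, and we prove that neither number can be lowered. The precise results are statements A, B and C in sections \ref{sec:eom}, \ref{sec:exist} and \ref{sec:bound}.

\section{Mimetic scalars of conformal weights zero and two}

Our independent fields are the auxiliary metric $h_{\mu\nu}$ and two real scalars $\phi$ and $\psi$. The \emph{physical metric} is\footnote{The conventions are those of \cite{JV}, with signature $(+,-,-,-)$ and $8\pi G_{\rm N}=1$. Spacetime is connected and all fields are smooth. The Levi-Civita connections of $h_{\mu\nu}$ and $g_{\mu\nu}$ are $\nabla^{h}$ and $\nabla$. Indices are moved with $g_{\mu\nu}$, except that $h^{\mu\nu}$ is the inverse of $h_{\mu\nu}$.}
\begin{equation}
g_{\mu\nu}=D^{1/2}\,h_{\mu\nu}\,,\qquad D=\nabla^{h}_{\alpha}\left(\psi\,h^{\alpha\beta}\partial_{\beta}\phi\right).\label{ansatz}
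\end{equation}
The configuration space is defined by two open conditions. We require $D>0$, as in \cite{JV}, and we require the gradient of $\phi$ to be timelike, as in \cite{CM}. We take it to be future directed. The field $\psi$ may vanish and change sign.

For $\psi>0$ the vector in (\ref{ansatz}) is the $U(1)$ current of the complex scalar $\sqrt{\psi}\,e^{i\phi}$. Nojiri \cite{Nojiri} lists this current among possible replacements for the HT vector. There it comes with a multiplier and a kinetic term, and its dynamics is not analysed.

The vector density $J^{\alpha}=\sqrt{-h}\,\psi\,h^{\alpha\beta}\partial_{\beta}\phi$ is unchanged by the Weyl transformations
\begin{equation}
h_{\mu\nu}=\Omega^{2}h'_{\mu\nu}\,,\qquad\psi=\Omega^{-2}\psi'\,,\qquad\phi=\phi'\,.
\end{equation}
Hence $D=\partial_{\alpha}J^{\alpha}/\sqrt{-h}$ obeys $D=\Omega^{-4}D'$, and both $g_{\mu\nu}$ and
\begin{equation}
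\chi=\psi\,D^{-1/2}
\end{equation}
are Weyl invariant. Since $\sqrt{-g}=\partial_{\alpha}J^{\alpha}$ and $J^{\alpha}=\sqrt{-g}\,\chi\nabla^{\alpha}\phi$, the invariant fields satisfy the identity
\begin{equation}
\nabla_{\mu}\left(\chi\nabla^{\mu}\phi\right)=1\,.\label{constraint}
\end{equation}
Conversely, any triple $\{g_{\mu\nu},\chi,\phi\}$ obeying (\ref{constraint}) comes from exactly one Weyl orbit, namely that of $h_{\mu\nu}=g_{\mu\nu}$, $\psi=\chi$.

We insert (\ref{ansatz}) into the action of GR with matter fields $\Phi_m$. Up to a boundary term, the gravitational part becomes
\begin{equation}
S_{g}[h,\phi,\psi]=-\frac12\int d^{4}x\sqrt{-h}\left[\sqrt{D}\,R(h)+\frac38\,\frac{h^{\alpha\beta}\partial_{\alpha}D\,\partial_{\beta}D}{D^{3/2}}\right].\label{action}
\end{equation}
Setting $\psi=1$ in this action gives a generally covariant \emph{one-scalar theory}, in which
\begin{equation}
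g_{\mu\nu}=h_{\mu\nu}\left(\Box_{h}\phi\right)^{1/2}.\label{one}
\end{equation}

The equivalence proved in \cite{JV} does not carry over to these theories automatically. There the four components of $V^{\mu}$ supply the four equations $\partial_{\mu}\Lambda=0$, whereas two scalars can supply only two equations.

\section{Equations of motion}\label{sec:eom}

Let $G_{\mu\nu}$ be the Einstein tensor of $g_{\mu\nu}$ and $T_{\mu\nu}$ the energy-momentum tensor of matter. We write
\begin{equation}
E_{\mu\nu}=G_{\mu\nu}-T_{\mu\nu}\,,\qquad\Lambda=\tfrac14 g^{\mu\nu}E_{\mu\nu}\,,\qquad\hat E_{\mu\nu}=E_{\mu\nu}-\Lambda g_{\mu\nu}\,.\label{split}
\end{equation}
At this stage $\Lambda$ is a function on spacetime. The matter equations are the usual ones, and the rest of the variation is $\delta S=-\frac12\int d^4x\sqrt{-g}\,E_{\mu\nu}\delta g^{\mu\nu}$. By Weyl invariance we may evaluate it at the point of the orbit where $D=1$, keeping the variations unrestricted. The trace-free parts of $\delta g^{\mu\nu}$ and $\delta h^{\mu\nu}$ then coincide, and the trace is fixed by $\delta\sqrt{-g}=\partial_{\alpha}\delta J^{\alpha}$. Thus
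\begin{equation}
\delta S=\int d^{4}x\left[-\tfrac12\sqrt{-g}\,\hat E_{\mu\nu}\,\delta h^{\mu\nu}+\Lambda\,\partial_{\alpha}\delta J^{\alpha}\right],\label{variation}
\end{equation}
where
\begin{equation}
\frac{\delta J^{\alpha}}{\sqrt{-g}}=\delta\psi\,\nabla^{\alpha}\phi+\chi\nabla^{\alpha}\delta\phi+\chi\left(\delta h^{\alpha\beta}-\tfrac12 g^{\alpha\beta}g_{\mu\nu}\delta h^{\mu\nu}\right)\partial_{\beta}\phi\,.
\end{equation}
The equations for $\psi$, $\phi$ and $h_{\mu\nu}$ are therefore
\begin{align}
&\nabla^{\mu}\phi\,\partial_{\mu}\Lambda=0\,,\label{eqpsi}\\
&\nabla_{\mu}\left(\chi\nabla^{\mu}\Lambda\right)=0\,,\label{eqphi}\\
&\hat E_{\mu\nu}+\chi\left(\partial_{\mu}\phi\,\partial_{\nu}\Lambda+\partial_{\nu}\phi\,\partial_{\mu}\Lambda-g_{\mu\nu}\nabla^{\alpha}\phi\,\partial_{\alpha}\Lambda\right)=0\,.\label{eqh}
\end{align}
The trace of (\ref{eqh}) is $-2\chi$ times (\ref{eqpsi}). The one-scalar theory has $\chi>0$, so it obeys all three equations even though $\psi$ is not varied. If $\Lambda$ is constant, the system reduces to
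\begin{equation}
G_{\mu\nu}=T_{\mu\nu}+\Lambda g_{\mu\nu}\,,\qquad\Lambda=\text{const}\,.\label{UG}
\end{equation}
We now find when $\Lambda$ is forced to be constant.

Near any point choose \emph{adapted coordinates}, with $t=\phi$ and with $x^{i}$ constant along the flow lines of $\nabla^{\mu}\phi$. Then $ds^{2}=N^{2}dt^{2}-\gamma_{ij}dx^{i}dx^{j}$. Put
\begin{equation}
\tau=J^{t}=\frac{\chi\sqrt{\gamma}}{N}\,,\qquad K^{ij}=\tau N^{2}\gamma^{ij}\,.
\end{equation}
The identity (\ref{constraint}) reads
\begin{equation}
\partial_{t}\tau=N\sqrt{\gamma}>0\,,\label{tau}
\end{equation}
while the pair (\ref{eqpsi}), (\ref{eqphi}) becomes
\begin{equation}
\partial_{t}\Lambda=0\,,\qquad\partial_{i}\left(K^{ij}(t,\mathbf{x})\,\partial_{j}\Lambda\right)=0\,.\label{elliptic}
\end{equation}
By (\ref{tau}), $\chi$ has only isolated zeros on a flow line. Near any point we can therefore choose a value of $t$ at which $K^{ij}$ is definite. Thus $\Lambda(\mathbf{x})$ locally solves an \emph{elliptic} equation with smooth coefficients and no zeroth-order term. On a connected domain, a solution of such an equation is constant if it attains its maximum or minimum at an interior point (Hopf's principle \cite{GT}). It is also constant if it is constant on a nonempty open subset (unique continuation \cite{Aronszajn}).

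Suppose that spacetime has a Cauchy surface $\Sigma$. Each maximal flow line is an inextendible timelike curve and meets $\Sigma$, so $\Lambda$ takes all its values on $\Sigma$. If $\Sigma$ is compact, or if $\Lambda$ tends to a single finite limit at the infinity of $\Sigma$, then $\Lambda$ attains a global maximum or minimum. The set where it does so is closed, and by Hopf's principle it is open. Hence $\Lambda$ is constant.

There is also a purely local mechanism. The function $\Lambda$ is independent of $t$, yet it must solve the second equation in (\ref{elliptic}) for \emph{every} $t$. Differentiating that equation $n$ times and using the first, we get
\begin{equation}
\left(\partial_{t}^{n}K^{ij}\right)\partial_{i}\partial_{j}\Lambda+\left(\partial_{t}^{n}\partial_{i}K^{ij}\right)\partial_{j}\Lambda=0\,,\qquad n=0,\dots,8\,.\label{nine}
\end{equation}
These are nine linear equations for the nine quantities $\partial_{i}\partial_{j}\Lambda$ and $\partial_{j}\Lambda$. Up to a numerical factor, their determinant is the Wronskian
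\begin{equation}
\mathscr{W}=\det\left(\partial_{t}^{n}k_{a}\right),\qquad(k_{1},\dots,k_{9})=\left(K^{ij}\ (i\le j),\ \partial_{i}K^{ij}\right).\label{wronskian}
\end{equation}
A change of the coordinates $x^{i}$ multiplies the operator $\partial_iK^{ij}\partial_j$ by a $t$-independent Jacobian and acts on the nine unknowns by a $t$-independent invertible matrix. So the condition $\mathscr{W}\neq0$ does not depend on these coordinates.

Where $\mathscr{W}\neq0$, Cramer's rule expresses $\partial_{\mu}\Lambda$ as a linear combination of the left-hand sides of (\ref{eqpsi}), (\ref{eqphi}) and their derivatives. Equation (\ref{eqh}) then gives a similar expression for $\hat E_{\mu\nu}$. If $\mathscr{W}\neq0$ at one point, the interior of the set $\{\partial_\mu\Lambda=0\}$ is therefore nonempty. By unique continuation it is closed, so it is the whole spacetime. We have proved the following.

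\medskip
\noindent\textbf{A.} \emph{In both theories, (\ref{ansatz}) and (\ref{one}), the equations (\ref{UG}) imply the gravitational field equations. Conversely, the field equations imply (\ref{UG}) everywhere under any one of the following conditions:}
\begin{itemize}
\item[(a)] \emph{there is a compact Cauchy surface;}
\item[(b)] \emph{the trace of $G_{\mu\nu}-T_{\mu\nu}$ has a single finite limit at the infinity of a noncompact Cauchy surface;}
\item[(c)] \emph{$\mathscr{W}\neq0$ at some point of spacetime.}
\end{itemize}

Some such condition is needed. In Minkowski space with $\phi=\chi=t$, the function $\Lambda=x^{1}$ solves (\ref{eqpsi}) and (\ref{eqphi}), and (\ref{eqh}) then defines a conserved source $T_{\mu\nu}$ that supports it.

\section{Existence of the scalars and genericity}\label{sec:exist}

We next show that the ansatz loses no globally hyperbolic solution of (\ref{UG}), and that condition (c) is generic on every metric, however symmetric.

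Let $g_{\mu\nu}$ be globally hyperbolic. By the theorem of Bernal and S\'anchez \cite{BS}, there is a smooth function with timelike gradient whose level sets are Cauchy surfaces. Take any $\phi$ with future-directed timelike gradient and any smooth spacelike Cauchy surface $\Sigma$. Equation (\ref{constraint}),
\begin{equation}
\nabla^{\mu}\phi\,\partial_{\mu}\chi+\chi\,\Box\phi=1\,,\label{transport}
\end{equation}
is a linear ordinary differential equation along each flow line, and each flow line crosses $\Sigma$ once and transversally. It thus has a unique global smooth solution for arbitrary $\chi|_{\Sigma}$. We call $\phi$ and $\chi|_{\Sigma}$ the \emph{free data}. If $\chi|_{\Sigma}>0$, then (\ref{tau}) gives $\chi>0$ on the entire future of $\Sigma$, so the gauge $\psi=1$ is available there.

To study $\mathscr{W}$ we begin in Minkowski space with coordinates $(y^{0},\mathbf{y})$. For small $t$ define
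\begin{equation}
\Gamma(t)=\frac{\tilde\Gamma(t)}{\left(\det\tilde\Gamma(t)\right)^{1/3}}\,,\qquad
\tilde\Gamma(t)=\begin{pmatrix}1&t^{6}&t^{8}\\ t^{6}&1+t^{2}&t^{10}\\ t^{8}&t^{10}&1+t^{4}\end{pmatrix}.
\end{equation}
Let the matrix $M(t)$ solve $\dot M=\frac12(M^{\mathsf T})^{-1}\dot\Gamma$ with $M(0)=1$. Then $M^{\mathsf T}M=\Gamma$, and
\[
A=\dot MM^{-1}=\tfrac12(M^{\mathsf T})^{-1}\dot\Gamma M^{-1}
\]
is symmetric. Near the origin take
\begin{equation}
\phi=y^{0}+\tfrac12\,\mathbf{y}^{\mathsf T}A(y^{0})\,\mathbf{y}\,.
\end{equation}
The flow lines obey $d\mathbf{y}/dy^{0}=-A\mathbf{y}+O(|\mathbf{y}|^{3})$. Since $\dot M^{\mathsf T}=M^{\mathsf T}A$, there are adapted coordinates with $\mathbf{x}=M^{\mathsf T}(y^0)\,\mathbf{y}+O(|\mathbf{y}|^{3})$. In them $N=1$, $\gamma^{ij}=\Gamma^{ij}(t)$ and $\sqrt{\gamma}=1$, all up to terms $O(|\mathbf{x}|^{2})$. Integrating (\ref{tau}) with $\tau=x^{1}$ at $t=0$ gives
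\begin{equation}
K^{ij}=\left(t+x^{1}\right)\Gamma^{ij}(t)+O(|\mathbf{x}|^{2})\,.
\end{equation}
On the line $\mathbf{x}=0$ the nine functions $k_{a}$ are thus $t\,\tilde\Gamma^{ij}$ and $\tilde\Gamma^{1j}$, times a common nonzero factor. The six entries of $\tilde\Gamma$ are even and linearly independent. The first six functions are therefore odd, the last three are even, and all nine are linearly independent. The Wronskian of linearly independent analytic functions does not vanish identically. Hence $\mathscr{W}\neq0$ at some point of this line, which we translate to the origin.

Now take an arbitrary metric and a point $p\in\Sigma$. Choose coordinates $y^{\mu}$ centred at $p$, with $\Sigma=\{y^{0}=0\}$ and $g_{\mu\nu}(p)=\eta_{\mu\nu}$, and fix the adapted coordinates by $x^{i}=y^{i}$ on $\Sigma$. The Taylor coefficients of $x^{i}$ and $\chi$ at $p$ follow recursively from $\nabla^{\mu}\phi\,\partial_{\mu}x^{i}=0$ and (\ref{transport}), by divisions by $\partial_0\phi(p)>0$ only. The Jacobian of $(t,\mathbf{x})$ at $p$ is $(\partial\phi)^{2}/\partial_{0}\phi>0$. So $\mathscr{W}(p)$ is a rational function of finitely many Taylor coefficients of the free data. It is regular wherever $\partial\phi$ is timelike, and it depends smoothly on finitely many Taylor coefficients of the metric.

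As $\epsilon\to0$, the metrics $g^{\epsilon}_{\mu\nu}(y)=g_{\mu\nu}(\epsilon y)$ tend to $\eta_{\mu\nu}$ with all derivatives. For small $\epsilon>0$, the free data of the flat example therefore give a local solution $(\phi_{\epsilon},\chi_{\epsilon})$ of (\ref{constraint}) for $g^{\epsilon}$ with $\mathscr{W}(0)\neq0$. Then
\[
\phi(y)=\epsilon^{2}\phi_{\epsilon}(y/\epsilon)\,,\qquad\chi(y)=\chi_{\epsilon}(y/\epsilon)
\]
solve (\ref{constraint}) for $g$, with $K^{ij}(t,\mathbf{x})=\epsilon^{-1}K_{\epsilon}^{ij}(t/\epsilon^{2},\mathbf{x}/\epsilon)$. The Wronskian changes only by a power of $\epsilon$. The rational function $\mathscr{W}(p)$ is thus not identically zero, and so it is nonzero on an open dense set. Finally, a small change of finitely many Taylor coefficients can be made with a small function supported near $p$, which keeps $\partial\phi$ timelike. This proves the second statement.

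\medskip
\noindent\textbf{B.} \emph{Every globally hyperbolic metric has the form (\ref{ansatz}) on the whole spacetime, and the form (\ref{one}) on the future of any smooth spacelike Cauchy surface. For every such metric, condition (c) holds for an open and dense set of free data.}

\section{Gauge invariant variables and the global degree of freedom}

In Weyl-invariant variables the theory can be written as
\begin{equation}
S[g,\chi,\phi,\Lambda,\Phi_m]=-\int d^{4}x\sqrt{-g}\left[\tfrac12R(g)+\Lambda+\chi\,\nabla^{\mu}\phi\,\partial_{\mu}\Lambda\right]+S_{m}[g,\Phi_{m}]\,.\label{first}
\end{equation}
Indeed, varying $\Lambda$, $\chi$, $\phi$ and $g_{\mu\nu}$ gives (\ref{constraint}) and (\ref{eqpsi})--(\ref{eqh}), and the trace of the last equation identifies $\Lambda$ with the quantity in (\ref{split}). Freezing $\chi$ to a constant yields the model of \cite{Nojiri,Shlaer}. That model lacks equation (\ref{eqpsi}), which is what turns the wave equation (\ref{eqphi}) into an elliptic constraint.

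It remains to check that $\phi$ and $\chi$ carry no local degrees of freedom. We do this for a compact Cauchy surface $\Sigma$, using the covariant phase space \cite{LW}. This is the space of solutions modulo the null directions of the presymplectic form. The integrations by parts in (\ref{variation}) add
\begin{equation}
\Lambda\,\delta J^{\mu}-\sqrt{-g}\,\chi\,\nabla^{\mu}\Lambda\,\delta\phi
\end{equation}
to the symplectic potential current of GR with matter. By statement A the second term vanishes on all solutions. The presymplectic form is therefore
\begin{equation}
\omega=\omega_{\rm GR}+\delta\Lambda\wedge\delta\mathscr{T}\,,\qquad\mathscr{T}=\int_{\Sigma}J^{\mu}\,d\Sigma_{\mu}\,,
\end{equation}
where $\omega_{\rm GR}$ involves only $g_{\mu\nu}$ and $\Phi_m$. This is the form of the HT theory, with HT vector $\chi\nabla^{\mu}\phi$ and with $\mathscr{T}$ as its cosmic time.

By section \ref{sec:exist}, each solution of (\ref{UG}) occurs with each value of $\mathscr{T}$. The solutions with given $g_{\mu\nu}$, $\Phi_{m}$ and $\mathscr{T}$ are labelled, up to Weyl transformations, by $\phi$ and by the flux density of $J^\mu$ through $\Sigma$, whose integral is fixed. These labels form a convex set, and every direction tangent to it is null for $\omega$. All such solutions are thus gauge equivalent. The theory (\ref{action}) has the same reduced phase space as the HT theory, with the single global pair $(\mathscr{T},\Lambda)$ in addition to the degrees of freedom of GR.

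\section{Minimal number of fields}\label{sec:bound}

Consider now an arbitrary local, generally covariant action
\begin{equation}
S=S_{g}[\Psi]+S_{m}\left[g[\Psi],\Phi_{m}\right].\label{general}
\end{equation}
The $m$ components $\Psi^{A}$ comprise all gravitational fields, including any Lagrange multipliers. The Lagrangian of $S_{g}$ and the metric $g_{\mu\nu}[\Psi]$ are smooth functions on an open set of \emph{jets}, that is, of values of $\Psi$ and of finitely many of its derivatives. We do not assume that $S_g$ is of Einstein--Hilbert form. The field equations are
\begin{equation}
\mathcal{F}_{A}\equiv\mathcal{E}_{A}-(PT)_{A}=0\,,\qquad\mathcal{E}_{A}=\frac{\delta S_{g}}{\delta\Psi^{A}}\,,
\end{equation}
where the linear differential operator $P$ is defined by
\[
\int d^4x\,(PT)_{A}\,\delta\Psi^{A}=-\frac12\int d^4x\sqrt{-g}\,T_{\mu\nu}\,\delta g^{\mu\nu}.
\]

We say that the theory \emph{locally implies the trace-free equations} if
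\begin{equation}
\hat E_{\mu\nu}=(B_{0}\mathcal{F})_{\mu\nu}\qquad\text{identically in $\Psi^{A}$ and $T_{\mu\nu}$}\,,\label{hyp}
\end{equation}
for a linear differential operator $B_{0}$ whose coefficients are smooth functions of the jets of $\Psi$. In other words, the trace-free equations follow for any source by differentiating and combining the field equations. This holds in GR and in the theories of \cite{HT,JV,HJV}. It holds in our two theories on the open set $\mathscr{W}\neq0$, by the application of Cramer's rule in section \ref{sec:eom}. The coefficients found there are smooth functions of jets, as one sees by centring the adapted coordinates at each point in the manner of section \ref{sec:exist}.

\medskip
\noindent\textbf{C.} \emph{Let a theory (\ref{general}) locally imply the trace-free equations. Suppose that $m\le10$, or that $m\le11$ and both $S_g$ and $g_{\mu\nu}$ are Weyl invariant. Then $\Lambda$ takes the same value on all members of any smooth one-parameter family of solutions. It is therefore not a constant of integration.}
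\medskip

Here Weyl invariance means invariance under $\delta\Psi^{A}=\sigma(x)\,u^{A}(\Psi)$, with $\sigma$ arbitrary and $u$ nowhere zero. It gives the identity $u^{A}\mathcal{F}_{A}=0$, so that locally one equation can be discarded. The proof is local. Adding trivial equations if necessary, we may thus assume in both cases that $P$ maps the ten components of a symmetric tensor to exactly ten functions.

For any symmetric tensor $E_{\mu\nu}$, split into $\hat E_{\mu\nu}$ and $\Lambda$ as in (\ref{split}), define
\begin{equation}
QE=\left(\hat E_{\mu\nu},\ \partial_{\mu}\Lambda\right).
\end{equation}
The Noether identity of general covariance expresses $\nabla^{\mu}T_{\mu\nu}$ as a linear differential operator acting on $\mathcal{F}$. For $E=G-T$, the Bianchi identity gives $\partial_{\nu}\Lambda=-\nabla^{\mu}T_{\mu\nu}-\nabla^{\mu}\hat E_{\mu\nu}$. Together with (\ref{hyp}), this yields a differential operator $B$ such that
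\begin{equation}
Q(G-T)=B\mathcal{F}\,,\qquad\text{and hence}\qquad Q=BP\,.\label{QBP}
\end{equation}
The second relation is the part of the first that is linear in $T_{\mu\nu}$. Conversely, the Leibniz rule applied to $P(\hat E+\Lambda g)$ gives a differential operator $C$ with
\begin{equation}
PE=CQE+v\,\Lambda\,,\qquad v=Pg\,.\label{PCQ}
\end{equation}
The proof now has three steps. In the first two, $\Psi$ is an arbitrary fixed configuration.

\emph{Step 1: on any open set, a linear differential operator $Z$ with $ZP=0$ vanishes.} Suppose not, and keep one nonzero row of $Z$. Let $s$ be its order, and let $x_{0}$ be a point where a coefficient of order $s$ is nonzero. Let $r$ and $b$ bound the orders of $P$ and $B$. The Taylor polynomials of degree at most $q$ at $x_{0}$ form a space of dimension $d_{q}=\binom{q+4}{4}$. The operator $P$ induces a linear map $P_{q}$ from the Taylor polynomial of $E$ of degree $q+r$ to that of $PE$ of degree $q$.

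Likewise, $Z$ induces a map from a space of dimension $10d_{q}$ to one of dimension $d_{q-s}$, and this map is onto. To see this, freeze the principal part of $Z$ at $x_{0}$. It maps homogeneous polynomials of degree $k+s$ onto those of degree $k$, because its transpose is multiplication by a nonzero polynomial vector and is injective. All other terms of $Z$ contribute only in degrees above $k$, so one can solve degree by degree. The image of $P_{q}$ lies in the kernel of this map, whence
\begin{equation}
\dim\ker P_{q}\ \ge\ 10d_{q+r}-\left(10d_{q}-d_{q-s}\right)\ \ge\ d_{q-s}\,.
\end{equation}
On the other hand, $Q=BP$ shows that an element of $\ker P_{q}$ agrees with $\Lambda(x_{0})\,g_{\mu\nu}$ through degree $q-b$. Therefore
\begin{equation}
\dim\ker P_{q}\ \le\ 1+10\left(d_{q+r}-d_{q-b}\right).
\end{equation}
The lower bound grows as $q^{4}/24$, while the upper bound is $O(q^{3})$. This is a contradiction for large $q$. It is the only place where the number of equations is used.

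\emph{Step 2: $v$ cannot vanish on an open set.} Suppose that $v=0$ on a coordinate ball, so that $P=CQ$ there. We shall construct a local projector onto divergence-free vector densities, and then show that it violates Gauss' theorem. Let a dagger denote the formal adjoint with respect to $d^{4}x$. On a trace-free symmetric tensor density $e^{\mu\nu}$ and a vector density $w^{\mu}$,
\[
Q^{\dagger}(e,w)=e^{\mu\nu}-\tfrac14g^{\mu\nu}\partial_{\alpha}w^{\alpha}\,.
\]
This vanishes exactly when $e^{\mu\nu}=0$ and $\partial_{\alpha}w^{\alpha}=0$. Put $\Pi=1-C^{\dagger}B^{\dagger}$. Since $BCQ=BP=Q$, we have $Q^{\dagger}\Pi=0$. Hence $\Pi(0,w)=(0,\pi w)$, where $\pi$ is a differential operator with
\begin{equation}
\partial_{\alpha}(\pi w)^{\alpha}=0\qquad\text{for all }w\,.\label{transverse}
\end{equation}
For antisymmetric $f^{\alpha\beta}$ define $Yf=B^{\dagger}(0,\partial_{\beta}f^{\alpha\beta})$. Then $P^{\dagger}Yf=Q^{\dagger}(0,\partial_{\beta}f^{\alpha\beta})=0$. Thus $Y^{\dagger}P=0$, and step 1 gives $Y=0$. It follows that $\pi w=w$ whenever $w^{\alpha}=\partial_{\beta}f^{\alpha\beta}$. By the Poincar\'e lemma and the locality of $\pi$, we get $\pi w=w$ on every open set where $w$ is divergence free.

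Now take $w^{\alpha}=\theta(\rho)\,x^{\alpha}/\rho^{4}$, where $\rho$ is the Euclidean coordinate distance from the centre of the ball. Let the smooth function $\theta$ vanish near $\rho=0$ and equal one for $\rho\ge\rho_{0}$. On a sphere of radius larger than $\rho_{0}$ inside the ball we have $\pi w=w$, so the flux of $\pi w$ through it is $2\pi^{2}$. By (\ref{transverse}) this flux is zero, which is a contradiction.

\emph{Step 3: $\Lambda$ is fixed.} Consider a smooth family of solutions. By (\ref{QBP}), $\Lambda$ is constant in spacetime on each of them. Pick one member. By step 2, some component $v_{A}$ is nonzero at some point $x_{0}$, and hence on a neighbourhood $\mathcal{N}$ of the jet of $\Psi$ at $x_{0}$. On $\mathcal{N}$, equations (\ref{QBP}) and (\ref{PCQ}) give, for any tensor $E$,
\[
\Lambda=v_{A}^{-1}\left[(1-CB)PE\right]_{A}\qquad\text{(no sum)}\,,
\]
while $\hat E$ is the first entry of $BPE$. So there is a differential operator $F$, with coefficients smooth in the jets, such that $FP=1$. Then $(PF-1)P=0$, and step 1 gives $PF=1$.

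Consequently, for \emph{every} local configuration $\Psi$ with jets in $\mathcal{N}$, the field equations hold for exactly one source, $T=F\mathcal{E}$. Define the function of jets
\[
\lambda[\Psi]=\tfrac14g^{\mu\nu}\left(G-F\mathcal{E}\right)_{\mu\nu}.
\]
By (\ref{QBP}), $\partial_{\mu}\lambda[\Psi]=0$ for all these $\Psi$. Such a function is locally constant on jet space. Indeed, the coefficients of the highest derivatives of $\Psi$ in $\partial_{0}\lambda$ are the partial derivatives of $\lambda$ with respect to its highest-order arguments. These must vanish, and one descends in order until no dependence on $\Psi$ or $x$ remains. On the nearby members of our family $\Lambda=\lambda[\Psi](x_{0})$, so $\Lambda$ is locally constant along the family. The member was arbitrary, and statement C follows.

Both bounds are attained. The theories (\ref{one}) and (\ref{ansatz}) have $m=11$ and $m=12$, and they satisfy (\ref{hyp}) where $\mathscr{W}\neq0$. By statement B, a patch of de Sitter space carries scalars with $\mathscr{W}\neq0$ and $\chi>0$. These inequalities persist near a point when the curvature radius is varied slightly at fixed free data, which gives a smooth family of solutions with varying $\Lambda$.

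\section{Conclusion and Discussion}

We have shown that the substitution
\begin{equation}
g_{\mu\nu}=h_{\mu\nu}\left[\nabla^{h}_{\alpha}\left(\psi\,h^{\alpha\beta}\partial_{\beta}\phi\right)\right]^{1/2}
\end{equation}
in the Einstein--Hilbert action describes unimodular gravity, under any one of the conditions in statement A. It retains the three properties obtained in \cite{JV}, with two fields beside the metric where \cite{JV,HJV} need at least four. It reproduces every globally hyperbolic solution, and for closed space it has the HT phase space. Without Weyl invariance, the single scalar in $g_{\mu\nu}=h_{\mu\nu}\sqrt{\Box_{h}\phi}$ suffices. Among all theories (\ref{general}) that locally imply the trace-free equations with $\Lambda$ as an integration constant, the minimal number of gravitational field components is thus exactly eleven, and exactly twelve with Weyl invariance.

The arguments are not special to four dimensions. In dimension $n\ge3$ one takes $g_{\mu\nu}=D^{2/n}h_{\mu\nu}$ and gives $\psi$ conformal weight $n-2$. The Wronskian then involves $(n-1)(n+2)/2$ functions, the matrix $\tilde\Gamma$ is again filled with distinct even powers of $t$, and the number ten in section \ref{sec:bound} becomes $n(n+1)/2$. Two scalars therefore replace the $n$ components of the vector in every such dimension.

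Both halves of the result have relatives in the algebraic theory of differential equations. The fact that two equations can do the work of all the equations $\partial_{\mu}\Lambda=0$ parallels Stafford's theorem that every left ideal of the Weyl algebra has two generators \cite{Stafford}. Differentiating an overdetermined system until it can be solved algebraically is the method Gromov uses for generic linear operators \cite{Gromov}. Steps 1 and 2 above establish, with smooth coefficients, an instance of the principle conjectured by Janet and proved by Johnson \cite{Johnson}: a square linear system in several variables cannot have a nonzero finite-dimensional space of solutions. Our proofs do not rely on these theorems.

The reduction has two costs. The action (\ref{action}) contains third derivatives of $\phi$, one order more than the vector theory has for $V^\mu$. Also, the equivalence in \cite{JV} is unconditional, whereas ours can fail when space is noncompact, no fall-off is imposed and $\mathscr{W}$ vanishes identically.

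The second cost is shared by every covariant conformal ansatz built from $h_{\mu\nu}$ and scalars, if $\sqrt{-g}$ is a total divergence and the ansatz is regular on spatially flat, homogeneous and isotropic configurations. For such an ansatz the trace-free metric equation only expresses $\hat E_{\mu\nu}$ through $\Lambda$. On those configurations the remaining equations are linear in $\Lambda$ and, by symmetry, polynomial in $\partial_{t}$ and the flat Laplacian. They are solved by constants, and hence also by $\Lambda=x^{1}$.

Finally, statement C concerns local implication in the sense of (\ref{hyp}). It does not exclude a theory with fewer fields in which $\Lambda$ becomes constant only through boundary conditions or through degenerate equations such as sums of squares. Our analysis is also classical. Whether the configurations with $\mathscr{W}\equiv0$ distinguish this theory from the HT theory after quantization remains open.

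\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, \emph{The cosmological constant problem}, Rev.\ Mod.\ Phys.\ \textbf{61} (1989) 1.
\bibitem{Review} P.~Jirou\v{s}ek, \emph{Unimodular approaches to the cosmological constant problem}, arXiv:2301.01662.
\bibitem{HT} M.~Henneaux and C.~Teitelboim, \emph{The cosmological constant and general covariance}, Phys.\ Lett.\ B \textbf{222} (1989) 195.
\bibitem{Kuchar} K.~V.~Kucha\v{r}, \emph{Does an unspecified cosmological constant solve the problem of time in quantum gravity?}, Phys.\ Rev.\ D \textbf{43} (1991) 3332.
\bibitem{MG} M.~Montesinos and D.~Gonzalez, \emph{Diffeomorphism-invariant action principles for trace-free Einstein gravity}, arXiv:2312.03062; \emph{Trace-free Einstein gravity as a constrained bigravity theory}, arXiv:2501.11939.
\bibitem{CM} A.~H.~Chamseddine and V.~Mukhanov, \emph{Mimetic dark matter}, JHEP \textbf{11} (2013) 135, arXiv:1308.5410.
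\bibitem{JV} P.~Jirou\v{s}ek and A.~Vikman, \emph{New Weyl-invariant vector-tensor theory for the cosmological constant}, JCAP \textbf{04} (2019) 004, arXiv:1811.09547.
\bibitem{KP} I.~Kimpton and A.~Padilla, \emph{Cleaning up the cosmological constant}, arXiv:1203.1040.
\bibitem{HJV} K.~Hammer, P.~Jirou\v{s}ek and A.~Vikman, \emph{Axionic cosmological constant}, arXiv:2001.03169.
\bibitem{Nojiri} S.~Nojiri, \emph{Some solutions for one of the cosmological constant problems}, arXiv:1601.02203.
\bibitem{Shlaer} B.~Shlaer, arXiv:1411.8006.
\bibitem{BGS} A.~L.~von Blanckenburg, D.~Giulini and P.~K.~Schwartz, \emph{The trace-free Einstein tensor is not variational for the metric as field variable}, arXiv:2509.02490.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983), Theorem 3.5.
\bibitem{Aronszajn} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J.\ Math.\ Pures Appl.\ \textbf{36} (1957) 235.
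\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Commun.\ Math.\ Phys.\ \textbf{257} (2005) 43.
\bibitem{LW} J.~Lee and R.~M.~Wald, \emph{Local symmetries and constraints}, J.\ Math.\ Phys.\ \textbf{31} (1990) 725.
\bibitem{Stafford} J.~T.~Stafford, \emph{Module structure of Weyl algebras}, J.\ London Math.\ Soc.\ \textbf{18} (1978) 429.
\bibitem{Gromov} M.~Gromov, \emph{Partial Differential Relations}, Springer (1986), section 2.3.8.
\bibitem{Johnson} J.~Johnson, \emph{Systems of $n$ partial differential equations in $n$ unknown functions: the conjecture of M.~Janet}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{242} (1978) 329.
\end{thebibliography}

\end{document}
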